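\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\PGl}{\mathrm{PGl}}
\newcommand{\KGl}{\mathrm{KGl}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Gie}{\mathrm{Gie}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
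\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Gieseker's Diagram in Arbitrary Rank]
{Gieseker's Diagram for Moduli Spaces of Vector Bundles of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we relate, in every rank and every characteristic, the special fibre of Gieseker's degeneration of the moduli space of stable vector bundles to the moduli space of stable bundles on the normalized curve.

Let $n$ and $d$ be coprime. When a smooth curve specializes to an irreducible nodal curve $C_0$, its moduli space of stable bundles of rank $n$ and degree $d$ specializes to the space $U^{\Gie}(C_0)$ of stable Gieseker vector bundles (\cite{Gieseker} for $n=2$, \cite{NS} in general). To argue by induction on the genus, one has to express $U^{\Gie}(C_0)$ in terms of the moduli space $U(X)$ of stable bundles on the normalization $X$ of $C_0$. For rank two and one node, Gieseker did this by a diagram
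$$
\vcenter{\xymatrix@R=3ex{
& S \ar[dl]_{\text{blowing up}} \ar[dr]^{\text{blowing up}} & \\
S_I \ar[d]_{\text{fibration}} & & S_{II} \ar[d]^{\text{normalization}} \\
U(X) & & U^{\Gie}(C_0)
}}
\eqno(*)
$$
in which $S$, $S_I$ and $S_{II}$ are smooth and projective.

The main theorem of Kausz \cite{Kausz2} treats the corresponding problem for stacks, in arbitrary rank, for one node and in characteristic zero. It identifies the normalization of the stack of Gieseker vector bundles on $C_0$ with a fibration $\Kc$ over the stack of vector bundles on $X$, whose fibre is the compactification $\KGl_n$ of $\Gl_n$ from \cite{Kausz1}. The varieties $S_I$ and $S_{II}$ are two different open parts of $\Kc$. Kausz took his theorem as evidence that they are related by blowing up and down, and left open the construction of such a relation.

The closest later work known to me is that of Kiem and Li \cite{KiemLi}. For a complex curve with one node they interpolate between $S_I$ and $S_{II}$ by spaces of $\alpha$-stable bundles, and for $n=3$ they describe the variation by four flips. They use this to prove the vanishing of Chern classes, a problem since solved in all ranks by other means \cite{TW}. The case $n=2$ is studied further in \cite{Das}.

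Our result is the following. Let $k$ be an algebraically closed field of any characteristic. Let $C_0$ be an irreducible projective curve over $k$ with $\delta\geq1$ nodes and no other singularities, whose normalization $X$ has positive genus. Let $n\geq2$ and $d$ be coprime. Let $S_I$ be the $(\KGl_n)^\delta$-fibration over $U(X)$ associated to the Poincar\'e bundle, let $U^o\subset S_I$ be the $(\Gl_n)^\delta$-fibration in it, and let $S_{II}$ be the normalization of $U^{\Gie}(C_0)$. Then $S_I$ and $S_{II}$ are smooth projective varieties, open in a smooth stack $\Kc$ (Proposition \ref{ends}), and the following holds.
\begin{enumerate}
\item
\emph{The diagram $(*)$ exists.} The variety $S$ is smooth and projective, both blowing ups are isomorphisms over $S_I\cap S_{II}$, and $S\setminus U^o$ is a divisor with simple normal crossings (Theorem \ref{roof}).
\item
\emph{One can pass from $S_I$ to $S_{II}$ by blowing up and down along smooth centres}, through smooth projective varieties which all contain $U^o$ (Theorem \ref{factorization}).
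\item
\emph{One can pass from $S_I$ to $S_{II}$ by flips inside $\Kc$.} The intermediate spaces are open substacks of $\Kc$ with finite diagonalizable stabilizers and projective coarse spaces. Each flip is modelled on a representation of a one-dimensional diagonalizable group and is an isomorphism on $S_I\cap S_{II}$ (Theorem \ref{flips}).
\end{enumerate}

In characteristic zero the bare existence statements in (1) and (2) also follow from Hironaka's theorem and from weak factorization \cite{AKMW}, \cite{Wlodarczyk}, which give no description of the spaces involved. What is new there is (3), and the construction of the spaces in (1) and (2) from moduli problems. In positive characteristic, where I know of no such general theorems in these dimensions, the existence statements are new as well.

The best conceivable statement would combine (1) and (2), by making both upper arrows of $(*)$ compositions of blowing ups with smooth centres. This is an instance of the strong factorization conjecture. I have not proved it: the centres in (1) are closed subschemes which need not be smooth.

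The paper proceeds as follows. Section \ref{section data} sets up the stability conditions, which are due to Bhosle and, for Gieseker bundles, to Kiem and Li. Section \ref{section flips} draws a criterion for flips from the theory of variation of quotients of Dolgachev--Hu \cite{DH} and Thaddeus \cite{Thaddeus1}.

In section \ref{section K} we prove (3). The point is that the closed orbits on a wall have diagonalizable stabilizers in $\Kc$, although the underlying generalized parabolic bundles may have non-abelian automorphism groups. In section \ref{section P} we prove (2). There we remove these groups by adding a complete collineation to the data. For a one-parameter group, the graph closure which we use is the interpolation of Drinfeld and Gaitsgory \cite{DG}.

Sections \ref{section chains} to \ref{section roof} prove (1). In section \ref{section chains} we join two limits of a family of bundles by a chain of elementary transformations. This idea comes from Lafforgue's work on shtukas \cite{Lafforgue1} and from the Drinfeld--Lafforgue--Vinberg compactification (cf.\ \cite{Schieder}). In section \ref{section composition} we carry a generalized isomorphism across one step of such a chain. The problem is related to the compactification of $\PGl_n^3/\PGl_n$ in \cite{Lafforgue2}, and the use of a fibre product of $\Gm$-quotients is modelled on \cite{Thaddeus2}. Section \ref{section roof} assembles $S$.

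\section{Notation}

\begin{itemize}
\item
We keep $k,C_0,X,\delta,n,d$ as in the introduction. The points of $X$ over the $\nu$-th node are $p_\nu,q_\nu$, and $\Sigma$ is the set (or the sum) of these $2\delta$ points. We fix a line bundle $\Oo(1)$ of degree one on $X$. The fibre of a sheaf $E$ at $x$ is $E[x]$. Stabilizers are taken scheme-theoretically.
\item
Let $V',V$ be vector bundles of rank $n$ on a scheme. A \emph{bf-morphism} from $V'$ to $V$ consists of a line bundle $L$, a section $t$ of $L$, and maps $u:V'\to V$ and $v:V\to L\otimes V'$. Both composites must be multiplication by $t$, and on the fibres at each zero of $t$ we require $\ker u=\im v$ and $\ker v=\im u$. It has \emph{rank} $r$ if $u$ has rank $r$ at all zeros of $t$. By lifting bases of $\im u$ and $\im v$ one obtains, Zariski locally, the \emph{normal form}
$$u=\diag(1_r,\,t1_{n-r}),\qquad v=\diag(t1_r,\,1_{n-r}).$$
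\item
A \emph{generalized isomorphism} from $V$ to $W$ consists of two chains of bf-morphisms
$$K=V_n\to\dots\to V_0=V,\qquad K=W_n\to\dots\to W_0=W,$$
where the steps with target $V_i$ and $W_i$ have rank $i$. Two conditions are imposed at every point. First, if the sections of two steps of one chain vanish and those in between do not, then the image of the earlier step and the kernel of the later step span the space between them. Second, $K\to V\oplus W$ is injective.
\end{itemize}

We use the following results of \cite{Kausz1}, \S\S4, 5, 8, 9.
\begin{enumerate}
\item[(K1)]
Generalized isomorphisms from $V$ to $W$ have no automorphisms and are represented by a smooth projective fibration $\KGl(V,W)$ with fibre $\KGl_n$. The $2n$ sections cut out the components of $\KGl_n\setminus\Gl_n$, a divisor with simple normal crossings.
\item[(K2)]
$\KGl_n$ is covered by the translates, under pairs of permutation matrices, of open sets $U^-\times\Aa^n_l\times U^+$ for $0\leq l\leq n$. Here $U^\pm$ are the unipotent triangular groups, and $\Aa^n_l$ is the embedding of the torus $\{\diag(t_1,\dots,t_n)\}$ whose coordinates are the ratios of successive terms of $(t_1,\dots,t_l,1,t_{l+1},\dots,t_n)$.
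\item[(K3)]
The open part of $\KGl(V,W)$ where the first chain consists of isomorphisms arises from $\Hom(V,W)$ by blowing up successively the proper transforms of the loci of rank at most $0,1,\dots,n-2$. These centres are smooth.
\item[(K4)]
The divisor where the last section of the second chain vanishes is the wonderful compactification $\overline{\PGl}_n$. Its points, the \emph{complete collineations}, are stratum by stratum pairs of flags together with isomorphisms, each up to a scalar, between their graded pieces.
\end{enumerate}
Statement (K2) has two consequences. The logarithmic tangent bundle of $\KGl_n$ is generated by the Lie algebra of $\Gl_n\times\Gl_n$. And a group $\{\diag(1_r,s1_{n-r})\}$, multiplying from one side, acts on each chart linearly with weights in $\{0,\pm1\}$.

Logarithmic structures are fine, saturated and defined in the Zariski topology. Fibre products of log schemes are formed in this category; they are finite over the ordinary ones. A smooth variety with a simple normal crossing divisor is regarded as a log scheme. The \emph{interior} of a log scheme is the set where the log structure is trivial. For log smooth $k$-schemes $Y,Y'$ we need the following facts (\cite{Kato1}, \S3; \cite{Kato2}; \cite{KKMS}, Ch.~II).
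\begin{enumerate}
\item[(L1)]
A morphism $Y\to Y'$ which is surjective on logarithmic tangent spaces is log smooth.
\item[(L2)]
The equalizer of $f_1,f_2:Y\to Y'$ is log smooth if $df_1-df_2$ is surjective on logarithmic tangent spaces at each of its points. (In the infinitesimal lifting criterion, lift to $Y$. The two resulting maps to $Y'$ differ by a logarithmic derivation, which can be removed by changing the lift.)
\item[(L3)]
$Y$ is normal and its interior is dense. It has a projective resolution which is an isomorphism over its smooth locus and in which the complement of the interior has simple normal crossings.
\end{enumerate}

\section{Stable Gieseker vector bundle data}
\label{section data}

Let $E$ be a family of bundles of rank $n$ and degree $d$ on $X$, parametrized by $T$. Since $\chi(E)$ is prime to $n$, a suitable product $\Delta(E)$ of powers of $\det R\Gamma(E)$ and $\det E[p_1]$ satisfies $\Delta(E\otimes L)=\Delta(E)\otimes L$ for line bundles $L$ on $T$. Let $\VB$ be the stack of families $E$ with a trivialization of $\Delta(E)$. It is smooth and irreducible, and it is the stack of bundles with the scalar automorphisms divided out. Any family $E$ gives the object $E^\natural:=E\otimes\Delta(E)^{-1}$ of $\VB$. We divide out the scalars in the stacks of Gieseker bundles too.

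\begin{definition}
Let $\Kc$ be the stack of pairs $(E,\Phi)$, where $E$ is in $\VB$ and $\Phi=(\Phi_\nu)$ is a family of generalized isomorphisms from $E[p_\nu]$ to $E[q_\nu]$. Let $\Pc$ be the stack of \emph{generalized parabolic bundles} $(E,K)$, where $K=(K_\nu)$ is a family of rank $n$ subbundles $K_\nu\subset E[p_\nu]\oplus E[q_\nu]$. The common sources of the two chains of the $\Phi_\nu$ define a morphism $\rho:\Kc\to\Pc$.
\end{definition}

The next lemma is known; cf.\ \cite{FangWu}.

\begin{lemma}
\label{rho}
The morphism $\rho$ is a composition of blowing ups along smooth centres, which do not meet the locus where all $\Phi_\nu$ are isomorphisms.
\end{lemma}

\begin{proof}
After choosing bases of $K_\nu$, $E[p_\nu]$ and $E[q_\nu]$, the subbundle $K_\nu$ becomes a point of an open subset of $\End(k^n)\times\End(k^n)$. To give $\Phi_\nu$ over it is to give a chain over each of the two matrices. By (K3) this amounts to an iterated blowing up of each factor. The centres are invariant under change of bases, so they descend.
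\end{proof}

\begin{definition}
For a subbundle $F$ of a generalized parabolic bundle $(E,K)$ put
$$\eps(F):=\sum_\nu\bigl(\dim\bigl(K_\nu\cap(F[p_\nu]\oplus F[q_\nu])\bigr)-\rk F\bigr).$$
Let $\alpha\in[0,1]$ be rational. We call $(E,K)$ \emph{$\alpha$-semistable} if
\begin{equation}
\label{inequality}
\deg F+\alpha\,\eps(F)\leq \frac dn\rk F
\end{equation}
for all subbundles $0\neq F\neq E$, and \emph{$\alpha$-stable} if all these inequalities are strict. Let $\Pc_\alpha\subset\Pc$ be the open substack of $\alpha$-semistable objects and $\Kc_\alpha:=\rho^{-1}(\Pc_\alpha)$. We call $\alpha$ \emph{critical} if $e+\alpha\eps=rd/n$ for some integers $e,\eps,r$ with $0<r<n$ and $|\eps|\leq\delta n$.
\end{definition}

There are finitely many critical values, and $0,1$ are not among them. Between critical values $\Pc_\alpha$ is constant and consists of stable objects. Since \eqref{inequality} is linear in $\alpha$, the points of $\Kc_0\cap\Kc_1$ are $\alpha$-stable for all $\alpha$. If all $\Phi_\nu$ are isomorphisms then $\eps(F)\leq0$. Hence $U^o\subset\Kc_0\cap\Kc_1$. Moreover $U^o$ is not empty, because $X$ has positive genus.

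\begin{theorem}[\cite{Bhosle1}, \cite{Bhosle2}]
\label{Bhosle}
Let $0<\alpha<1$ be rational and $m$ large. Let $V$ be a vector space of dimension $\chi(E(m))$ and $G:=\PGl(V)$. The $\alpha$-semistable $(E,K)$, together with an isomorphism $V\to H^0(E(m))$ up to scalars, form a variety $R$ which is open in a product of Grassmann bundles over a Quot scheme. We have $\Pc_\alpha=[R/G]$, and $R$ has a projective good quotient by $G$. The $\alpha$-stable points have closed orbits and trivial stabilizers.
\end{theorem}

The variety $R$ is smooth and irreducible, since $\Pc$ is. For non-critical $\alpha\in[0,1]$ it follows that $\Pc_\alpha$, and by Lemma \ref{rho} also $\Kc_\alpha$, is a smooth projective variety.

\begin{proposition}
\label{ends}
The stack $\Kc$ is the normalization of the stack of Gieseker vector bundles of rank $n$ and degree $d$ on $C_0$. We have $\Kc_0=S_I$ and $\Kc_1=S_{II}$.
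\end{proposition}

\begin{proof}
For $\delta=1$, Theorem 9.5 of \cite{Kausz2} identifies $\Kc$ with the stack of Gieseker vector bundle data. As noted in the introduction of that paper, this theorem and Proposition 10.1 there hold over any field.

For general $\delta$, such data consist of a modification $h$ of $X\times T$ by chains of lines at the points of $\Sigma$, marked points at the ends of the chains (with sum $s$), an admissible bundle $\E$, and $\delta$ gluing isomorphisms. Put $E:=(h_*\E(-s))(\Sigma)$. By \cite{Knudsen}, Cor.~1.5, it is flat over $T$ and commutes with base change. Its fibres are torsion free by \cite{Kausz2}, Lemma 3.3. So $E$ is a vector bundle, equal to $\E$ away from $\Sigma$. By Zariski gluing, data with a given $E$ are the same as $\delta$ sets of data, one for each pair $(p_\nu,q_\nu)$, with this same $E$. Thus $\Kc$ is the stack of data for every $\delta$.

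Data are Gieseker bundles together with a section of the singular locus over each node of $C_0$ (\cite{Kausz2}, end of \S4). Hence $\Kc$ is finite and surjective over the stack of Gieseker bundles, and isomorphic to it over the vector bundles on $C_0$. Being smooth and irreducible, $\Kc$ is the normalization.

Clearly $\Kc_0=S_I$. A Gieseker bundle is stable if its direct image on $C_0$ is stable. By \cite{Kausz2}, Proposition 10.1, this direct image is the sheaf of those sections of $E$ whose values at $(p_\nu,q_\nu)$ lie in $K_\nu$. Its saturated subsheaves are its intersections with the subbundles $F\subset E$, and have Euler characteristic $\chi(F)+\eps(F)-\delta\rk F$. So its stability is the strict inequality \eqref{inequality} for $\alpha=1$.
\end{proof}

\section{Flips}
\label{section flips}

Let $H$ be a diagonalizable group scheme of dimension one. A representation of $H$ splits as $V=V^-\oplus V^0\oplus V^+$ according to the signs of the weights of the subtorus $\Gm\subset H$. Suppose $V^-\neq0\neq V^+$. The two stacks $[\{v^\pm\neq0\}/H]$ coincide over the complement of $V^0\git H$ in $V\git H$.

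\begin{definition}
Let $M$ be a variety and $F\subset M$ a closed subset. Let $Y^-,Y^+$ be smooth stacks over $M$, with an isomorphism over $M\setminus F$. We call this a \emph{linear flip} if every point of $F$ has an \'etale neighbourhood $M'$ over which these data are pulled back from a model as above, by an \'etale morphism $M'\to V\git H$. The flip is \emph{standard} if in each model $H=\Gm$ and all weights lie in $\{0,\pm1\}$.
\end{definition}

We allow $\dim V^\pm=1$, so a flip may be divisorial.

\begin{lemma}
\label{standard}
In a standard flip of varieties, $F$ is smooth and its reduced preimages $P^\pm\subset Y^\pm$ are \'etale locally trivial bundles of projective spaces over $F$. The flip induces an isomorphism between the blowing ups of $Y^-$ along $P^-$ and of $Y^+$ along $P^+$.
\end{lemma}

\begin{proof}
All assertions are \'etale local on $M$. In the model, $F=V^0$, and $Y^\pm$ is the total space of $V^\mp\otimes\Oo(-1)$ over $P^\pm=\mathbb P(V^\pm)\times V^0$. Both blowing ups are the total space of $\Oo(-1,-1)$ over $\mathbb P(V^-)\times\mathbb P(V^+)\times V^0$.
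\end{proof}

For the rest of this section let $G$ be a connected reductive group and $R$ a $G$-variety with a good quotient $M_0$. We assume that some point of $R$ has closed orbit and finite stabilizer. Let $\Lambda$ be a linearized line bundle on $R$, and let $f:Z\to R$ be a projective surjective $G$-morphism from a smooth irreducible variety.

Line bundles are written additively. For an $f$-ample linearized $\Q$-line bundle $L$, let $Z(L)$ be the semistable set, formed over the affine open subsets of $M_0$. Its good quotient $M(L)$ is projective over $M_0$. The set $R(\Lambda)$ is defined in the same way. We recall three facts, which hold in every characteristic.
\begin{enumerate}
\item[(G1)]
$Z(L+s\Lambda)$ changes at only finitely many values of $s$, all rational. For small $s>0$, the set $Z(L\pm s\Lambda)$ consists of the points of $Z(L)$ which are $\pm\Lambda$-semistable relative to $M(L)$. (This follows from the Hilbert--Mumford criterion; cf.\ \cite{Thaddeus1}, \cite{DH}.)
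\item[(G2)]
Points over the $\Lambda$-stable points of $R$ are stable for $L+s\Lambda$ if $s\gg0$. Points over closed orbits of $R$ with finite stabilizer are stable for every $L$ (\cite{MFK}, Prop.~2.18).
\item[(G3)]
Let $z$ be a point of a smooth $G$-variety with good quotient. Suppose that its orbit is closed and its stabilizer $H$ diagonalizable, and let $V$ be the normal space to the orbit. Then the quotient stack is, \'etale locally on the good quotient near the image of $z$, an \'etale pull-back of $[V/H]\to V\git H$ (Luna's theorem; \cite{AHR1} and \cite{AHR2}, Theorem 3.14).
\end{enumerate}

\begin{lemma}
\label{extreme}
If a non-empty invariant open set of stable points of $Z(L)$ has a quotient which is proper over $M_0$, then it is all of $Z(L)$. In particular, if $R(\Lambda)$ consists of stable points, then $Z(L+s\Lambda)=f^{-1}(R(\Lambda))$ for $s\gg0$.
\end{lemma}

\begin{proof}
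The quotient is open and closed in the irreducible variety $M(L)$, and a stable orbit is a whole fibre of $Z(L)\to M(L)$. The second assertion now follows from (G2).
\end{proof}

\begin{lemma}
\label{wall}
Suppose that every closed orbit in $Z(L)$ has a diagonalizable stabilizer $H$ of dimension at most one, and that $\Lambda$ has non-zero weight on $\Gm\subset H$ whenever $\dim H=1$. Then for small $s>0$ the stacks $[Z(L\pm s\Lambda)/G]$ have finite diagonalizable stabilizers and are related by a linear flip over $M(L)$. If each $H$ is trivial, or is $\Gm$ acting on the tangent space of $Z$ with weights in $\{0,\pm1\}$, then the two stacks are varieties and the flip is standard.
\end{lemma}

\begin{proof}
Let $F$ be the image of the closed orbits with $\dim H=1$. By (G3) we may replace $[Z(L)/G]$ by $[V/H]$. After shrinking the quotient, we may assume that $\Lambda$ is given by a character of $H$. If $H$ is finite, every point is $\pm\Lambda$-semistable. If $\dim H=1$, the two semistable sets are $\{v^+\neq0\}$ and $\{v^-\neq0\}$. Both are non-empty, since by (G2) the stable points are dense in $Z(L)$. Now apply (G1).
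\end{proof}

\begin{proposition}
\label{generic}
Let $D_1,\dots,D_c$ be invariant divisors on $Z$. Suppose that for every $z\in Z$ with affine orbit, the action on the lines $\Oo(D_i)[z]$ embeds the stabilizer of $z$ in $\Gm^c$. Let $L_0$ be $f$-ample, and put $L=L_0+\sum a_iD_i$ with $a\in\Q^c$ small and general. Then $L+s\Lambda$ satisfies the hypothesis in the first sentence of Lemma \ref{wall} for every $s\in\Q$, and $Z(L)$ consists of stable points.
\end{proposition}

\begin{proof}
Closed orbits in a semistable set are affine, so their stabilizers are diagonalizable. For $z$ with affine orbit let $T_z$ be the maximal torus of its stabilizer. Up to conjugation, $T_z$ is the reduced identity component of the stabilizer of $z$ in a fixed maximal torus of $G$. Only finitely many subtori arise in this way. The fixed locus of each has finitely many components, and along a component the characters of $L_0$, $\Lambda$ and the $\Oo(D_i)$ are constant. So there are finitely many cases to consider.

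In each case, the map which sends $a$ to the rational character of $T_z$ on $L[z]$ is affine and, by hypothesis, surjective. For general $a$ this character is therefore non-zero if $\dim T_z\geq1$, and is not a multiple of the character on $\Lambda[z]$ if $\dim T_z\geq2$. But $T_z$ acts trivially on $(L+s\Lambda)[z]$ if $z\in Z(L+s\Lambda)$. Hence $\dim T_z\leq1$. In case of equality, $s\neq0$ and the weight of $\Lambda$ is not zero.
\end{proof}

\section{Flips of Gieseker vector bundle data}
\label{section K}

\begin{theorem}
\label{flips}
There are open substacks $S_I=Y_0,Y_1,\dots,Y_e=S_{II}$ of $\Kc$, with finite diagonalizable stabilizers and projective coarse spaces, such that $Y_{i-1}$ and $Y_i$ are related by a linear flip. Every $Y_i$ contains $S_I\cap S_{II}$, and every flip is the identity on this set.
\end{theorem}

The proof follows Lemma \ref{stabilizer K}. In this section and the next we fix a critical value $\alpha$ and take $R$, $V$, $G$ as in Theorem \ref{Bhosle}. Let $\alpha^-<\alpha<\alpha^+$ be close to $\alpha$, and let $R^\pm\subset R$ be the $\alpha^\pm$-semistable sets. Thus $R^\pm\to\Pc_{\alpha^\pm}$ is a $G$-torsor.

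\begin{lemma}
\label{Lambda}
Let $\Lambda$ be $\bigotimes_\nu(\det K_\nu\otimes\det E[p_\nu]^{-1})$ or its dual. For the appropriate choice, $R(\pm\Lambda)=R^\pm$, and these sets consist of stable points.
\end{lemma}

\begin{proof}
A one-parameter subgroup has a limit in $R$ at $(E,K)$ exactly when its filtration of $V$ is induced by a filtration of $E$ by subbundles $F_i$ which give equality in \eqref{inequality}. The limit is the associated graded object. Up to a fixed sign, the weight of $\Lambda$ at the limit is a combination of the $\eps(F_i)$ with positive coefficients. On the other hand, a point of $R$ lies in $R^\pm$ exactly when $\pm\eps(F)\leq0$ for all $F$ which give equality in \eqref{inequality}. For these $F$ we have $\eps(F)\neq0$, since $n$ and $d$ are coprime. The lemma follows from the Hilbert--Mumford criterion.
\end{proof}

Let $Z:=R\times_{\Pc}\Kc$, and let $D_1,\dots,D_{2n\delta}$ be its boundary divisors.

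\begin{lemma}
\label{stabilizer K}
If $z\in Z$ has affine orbit, then the action on the lines $\Oo(D_i)[z]$ embeds its stabilizer $H$ in $\Gm^{2n\delta}$.
\end{lemma}

\begin{proof}
Let $z$ correspond to $(E,\Phi)$. Let $\Af$ be the finite-dimensional algebra of systems of endomorphisms of $E$ and of all vector spaces in the chains of the $\Phi_\nu$, which are compatible at $p_\nu,q_\nu$ and commute with all the maps $u$ and $v$. By (K1), the $\Oo(D_i)[z]$ are the lines occurring in the bf-morphisms. Hence the kernel of $H\to\Gm^{2n\delta}$ is $\Af^\times/\Gm$.

Suppose that $\Af$ contains an idempotent $e\neq0,1$. It splits every bf-morphism into two summands. In each summand source and target have the same dimension: this is clear if $t\neq0$, and follows from exactness if $t=0$. So $\dim eK_\nu=\rk eE$ for all $\nu$, and likewise for $1-e$. Thus $E=eE\oplus(1-e)E$ is a sum of two non-zero subbundles with $\eps=0$. By \eqref{inequality} both have slope $d/n$, which is impossible.

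Therefore $\Af$ is local, and $\Af^\times/\Gm$ is a smooth connected unipotent normal subgroup of $H$. As the orbit is affine, $H_{\mathrm{red}}$ is reductive \cite{Richardson}. So this subgroup is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flips}]
By Lemmas \ref{rho} and \ref{stabilizer K}, Proposition \ref{generic} applies to $Z\to R$. By Lemmas \ref{extreme} and \ref{Lambda}, the stack $[Z(L+s\Lambda)/G]$ is $\Kc_{\alpha^-}$ for $s\ll0$ and $\Kc_{\alpha^+}$ for $s\gg0$. By (G1) and Lemma \ref{wall} it changes in between by finitely many linear flips. By (G2) these do not affect the $\alpha$-stable points, which include $S_I\cap S_{II}$. Now let $\alpha$ run through the critical values.
\end{proof}

\section{Generalized parabolic bundles and complete collineations}
\label{section P}

\begin{theorem}
\label{factorization}
The morphisms $S_I\to\Pc_0$ and $S_{II}\to\Pc_1$ are compositions of blowing ups along smooth centres, and $\Pc_0$ is joined to $\Pc_1$ by standard flips of smooth projective varieties. All these steps are isomorphisms on $U^o$. Hence $S_I$ and $S_{II}$ are related by blowing ups and blowing downs along smooth centres.
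\end{theorem}

The proof follows Lemma \ref{stabilizer P}. Let $\Gb$ be the wonderful compactification of $G=\PGl(V)$.

\begin{construction}
Let $\Gamma\subset R\times R\times\Gb$ be the closure of the set of triples $(x,gx,g)$ with $x\in R$ and $g\in G$. The group $G\times G$ acts on it by
$$(g_1,g_2)(x,x',\Psi)=(g_1x,\,g_2x',\,g_2\Psi g_1^{-1}).$$
In this section, $Z$ is the quotient of the open part $\{x\in R^-\}$ of $\Gamma$ by the free action of the first factor. It is closed in the product of $R$ with a $\Gb$-fibration over $\Pc_{\alpha^-}$. The second factor $G$ acts on $Z$, and $x'$ defines a projective surjective $G$-morphism $f:Z\to R$. Let $D_i$ be the pull-backs to $Z$ of the boundary divisors of $\Gb$.
\end{construction}

We shall use the following observation. Suppose that a torus in $\Gl(V)$ fixes a point $(E,K)$ of $R$. Then $(E,K)$ and the quotient map $V\otimes\Oo(-m)\to E$ are direct sums over the weight spaces of $V$. The tangent space of $R$ is built from $\Hom(\ker(V\otimes\Oo(-m)\to E),E)$ and the spaces $\Hom(K_\nu,(E[p_\nu]\oplus E[q_\nu])/K_\nu)$. Therefore
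\begin{equation}
\label{weights}
\text{every weight on the tangent space of $R$ is a difference of two weights on $V$.}
\end{equation}

\begin{lemma}
The varieties $\Gamma$ and $Z$ are smooth.
\end{lemma}

\begin{proof}
By (K2) and (K4), $\Gb$ is covered by translates of $U^-\times\Aa^{\dim V-1}\times U^+$, where the coordinates $\tau_i$ of the middle factor are the simple roots of the diagonal torus $T\subset G$. For a set $I$ of indices let $T_I\subset T$ be the subtorus where $\tau_i=1$ for $i\notin I$. Let $\Gamma_I\subset R\times R\times\Aa^I$ be the closure of the graph of the action of $T_I$. Translation by $U^\pm$ and by a complement of $T_I$ in $T$ reduces us to showing that $\Gamma_I$ is smooth at each of its points $(x,x',0)$. As $x$ and $x'$ have the same image in $R\git G$, we may assume that $R$ is affine. Then $\Gamma_I\subset R\times_{R\git T_I}R\times\Aa^I$.

Write $(x,x',0)$ as the limit of a point $(\xi,t\xi,t)$ over a discretely valued field. The valuation of $t$ is a cocharacter $\lambda$ of $T_I$, which is positive on each $\tau_i$ with $i\in I$. If $\varphi$ is a function on $R$ with $\varphi(ty)=\chi(t)\varphi(y)$ and $\langle\chi,\lambda\rangle<0$, then $\varphi(x)=0$, because $\varphi(t\xi)$ is integral. So $z:=\lim_{s\to0}\lambda(s)x$ exists in $R$. Now $\lambda$ and $T_I$ have the same weight spaces in $V$. Hence $z$, being fixed by $\lambda$, is fixed by $T_I$. It has the same image in $R\git T_I$ as $x$ and $x'$.

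Closures commute with \'etale base change. By (G3) for $T_I$ we may therefore replace $R$ by its tangent space at $z$. By \eqref{weights}, this is a sum of lines on which $T_I$ acts by $\mu$ or by $\mu^{-1}$, where $\mu$ is a monomial in the $\tau_i$. On such a line the closure of the graph has the equation $v'=\mu v$ or $v=\mu v'$ respectively. Together these equations define a vector bundle over $\Aa^I$, which is thus the closure of the whole graph.
\end{proof}

\begin{lemma}
\label{stabilizer P}
If $z\in Z$ has affine orbit, then its stabilizer $H$ is a torus, which acts faithfully on the sum of the lines $\Oo(D_i)[z]$. If $H=\Gm$, its weights on the tangent space of $Z$ lie in $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Let $z$ be the class of $(x,x',\Psi)$. Since $x$ has trivial stabilizer, $H$ consists of the $g\in G$ with $gx'=x'$ and $g\Psi=\Psi$. By (K4) the second condition says that $g$ preserves a certain flag in $V$ and acts by scalars $c_1,\dots,c_l$ on its graded pieces. By (K2), such a $g$ acts on the normal lines to the boundary divisors through $\Psi$ by the ratios of successive $c_i$.

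Thus $H=\Af^\times/\Gm$, where $\Af$ is the algebra of those endomorphisms of the generalized parabolic bundle $x'$ which preserve the flag and are scalar on its graded pieces. This group is smooth and connected. It is reductive by \cite{Richardson}, so $\Af$ has no radical. The kernel of $\Af\to k^l$ is nilpotent and hence zero. This proves the first assertion.

If $H=\Gm$ then $\Af=k^2$, so $H$ acts on $V$ with weights $0$ and $1$. The tangent space of $Z$ is a subquotient of that of $R\times R\times\Gb$. On the first factor $H$ acts trivially. On the second and third its weights lie in $\{0,\pm1\}$, by \eqref{weights} and (K2) respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorization}]
By Lemmas \ref{rho} and \ref{standard} it suffices to join $\Pc_{\alpha^-}$ to $\Pc_{\alpha^+}$ by standard flips, for each critical $\alpha$.

There is an ample divisor on $\Gb$ which is a positive combination of all the boundary divisors. Let $L_0$ be its pull-back to $Z$ plus the pull-back of a sufficiently ample line bundle $\Theta$ on $\Pc_{\alpha^-}$. Choose $L$ as in Proposition \ref{generic}. Then $L=\Theta+\sum b_iD_i$ with all $b_i>0$. By Lemmas \ref{wall} and \ref{stabilizer P}, as $s$ increases from $0$ to $\infty$, the quotient $M(L+s\Lambda)$ changes by standard flips of smooth projective varieties.

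Consider $s=0$. The complement $Z^o$ of the $D_i$ is the $G$-torsor $R^-$ over $\Pc_{\alpha^-}$. Multiply a section of a power of $\Theta$ by the canonical section of the same power of $\Oo(\sum b_iD_i)$. The result is an invariant section, whose non-vanishing locus is the part of $Z^o$ over an affine open subset of $\Pc_{\alpha^-}$. So $Z^o$ consists of stable points, and $M(L)=\Pc_{\alpha^-}$ by Lemma \ref{extreme}.

For $s\gg0$, Lemmas \ref{extreme} and \ref{Lambda} give
$$M(L+s\Lambda)=\bigl(\Gamma\cap(R^-\times R^+\times\Gb)\bigr)/(G\times G).$$
Inversion extends to $\Gb$. So the same argument, with the two factors exchanged and $\Lambda$ replaced by $-\Lambda$, joins this variety to $\Pc_{\alpha^+}$. By (G2) no flip affects the $\alpha$-stable points, which include $U^o$.
\end{proof}

The proof also describes the centres. Each is a bundle of projective spaces over a smooth projective variety $F$. The points of $F$ are the closed semistable orbits of triples $(x,x',\Psi)$ in which $x'$ is a sum of two generalized parabolic bundles and $\Psi$ is fixed by rescaling one summand.

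\section{Monotone chains of bf-morphisms}
\label{section chains}

Let $\VB'\subset\VB$ be the image of $S_I\cup S_{II}$. It is open and quasi-compact. Consider all pairs $(A,B)$ of non-zero bundles on $X$ with
$$\rk A+\rk B=n,\qquad \deg A+\deg B=d,$$
such that each of $A$ and $B$ is a subsheaf of some member of $\VB'$. Both degrees are bounded above, hence bounded, so these pairs form a bounded family. We now choose $m$ so large that the twists by $\Oo(m)$ of all these bundles, and of all members of $\VB'$, are globally generated and have no $H^1$, and that $\chi(B(m))$ determines $\rk B$.

Put $\ell:=\chi(E(m))$ for $E$ in $\VB$, and $N:=\ell-1$. For $1\leq j\leq N$ let $r_j:=\rk A$ if there is a pair with $\chi(B(m))=j$, and $r_j:=1$ otherwise.

\begin{definition}
\label{def chain}
A \emph{monotone chain} over a $k$-scheme $T$ consists of bundles $E_0,\dots,E_N$ of rank $n$ and degree $d$ on $X\times T$, a trivialization of $\Delta(E_0)$, and bf-morphisms $(L_j,t_j,u_j,v_j)$ from $E_j$ to $E_{j-1}$, where $(L_j,t_j)$ comes from $T$. At every geometric point of $T$ we require:
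\begin{enumerate}
\item $E_0$ and $E_N$ belong to $\VB'$.
\item For every $j$, the map of sheaves $E_j\to E_0\oplus E_N$ given by $u_1\cdots u_j$ and $v_N\cdots v_{j+1}$ is injective.
\item If $t_j=0$, then $\chi((\ker u_j)(m))=j$.
\end{enumerate}
These conditions are open, so monotone chains form an algebraic stack $\Cc$.
\end{definition}

At a geometric point call $j$ a \emph{break} if $t_j=0$, and then put $A_j:=\im u_j$ and $B_j:=\ker u_j$. We have exact sequences of bundles
$$0\to A_j\to E_{j-1}\to B_j\to0,\qquad 0\to B_j\to E_j\to A_j\to0.$$
Condition (2) is equivalent to the following.
\begin{enumerate}
\item[($2'$)] For successive breaks $i<j$, the subsheaves $B_i$ and $A_j$ of $E_i\cong E_{j-1}$ intersect trivially.
\end{enumerate}
Indeed, $B_i\cap A_j$ lies in the kernel of $E_i\to E_0\oplus E_N$. Conversely, ($2'$) gives injections $A_j\to A_i$ and $B_i\to B_j$, so that $\ker(E_i\to E_0)=B_i$ and $\ker(E_{j-1}\to E_N)=A_j$ for all breaks $i$ and $j$.

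In particular $A_j$ embeds in $E_0$ and $B_j$ in $E_N$. So $(A_j,B_j)$ is one of the pairs considered above, and the $j$-th step has rank $r_j$. It also follows that $\Cc$ is of finite type.

Let $\Cc_\Sigma$ be the stack which parametrizes line bundles with sections $(L_j,t_j)$ on $T$ together with, for each $x\in\Sigma$, a chain of bf-morphisms of ranks $r_j$ between rank $n$ bundles on $T$, having these $(L_j,t_j)$.

\begin{proposition}
\label{versal}
The restriction morphism $\Cc\to\Cc_\Sigma$ is smooth.
\end{proposition}

\begin{proof}
Let $O'\to O$ be a surjection of local artinian $k$-algebras with residue field $k$, whose kernel has length one. Suppose given a monotone chain over $O$ and a lift to $O'$ of its image in $\Cc_\Sigma$. We have to lift the chain compatibly.

The endomorphisms of a bf-morphism in normal form are the pairs of block matrices
$$\begin{pmatrix}a&b\\ tc&e\end{pmatrix}\ \text{ on the target},\qquad
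\begin{pmatrix}a&tb\\ c&e\end{pmatrix}\ \text{ on the source}.$$
So its automorphism group is smooth over $O'$, and the $j$-th step of the chain is a torsor under such a group. On the closed fibre let $\Ac_j\subset\End E_{j-1}\oplus\End E_j$ be the sheaf of pairs commuting with $u_j$ and $v_j$. Since $X$ is a curve, the $j$-th step has lifts with the prescribed restriction to $\Sigma$, and they form a torsor under $H^1(\Ac_j(-\Sigma))$.

Choose such a lift for each $j$. For $0<j<N$ we obtain two lifts of $E_j$, which differ by a class in $H^1(\End E_j(-\Sigma))$. All these classes can be removed if the difference map
$$\bigoplus_{j=1}^N\Ac_j\longrightarrow\bigoplus_{j=1}^{N-1}\End E_j,$$
twisted by $\Oo(-\Sigma)$, is surjective on $H^1$. For this it suffices that the map be surjective at the generic point of $X$.

We work at the generic point. Fix $0<i<N$. By condition (2), every endomorphism of $E_i$ is the sum of one of the form $h\,u_1\cdots u_i$ and one of the form $h'\,v_N\cdots v_{i+1}$. For the first kind put
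$$f_j:=u_{j+1}\cdots u_i\,h\,u_1\cdots u_j\in\End E_j\qquad(0\leq j\leq i).$$
Then $f_{j-1}u_j=u_jf_j$. Also $v_jf_{j-1}=f_jv_j$, since both sides equal $t_j\,u_{j+1}\cdots u_i\,h\,u_1\cdots u_{j-1}$. Take $(f_{j-1},f_j)\in\Ac_j$ for $j\leq i$, and $0$ for $j>i$. The image of this element is $f_i=h\,u_1\cdots u_i$ in the $i$-th place and zero elsewhere. The second kind is treated symmetrically. Finally, the trivialization of $\Delta(E_0)$ lifts.
\end{proof}

Let $\BF_r$ be the variety of bf-morphisms of rank $r$ from $k^n$ to $k^n$. It is the open subset of $\KGl_n$ where all sections, except that of the rank $r$ step of the second chain, are invertible. So it is smooth, and $t=0$ is a smooth divisor in it with complement $\Gl_n$. In other words, $(L,t)$ defines a smooth morphism $\BF_r\to[\Aa^1/\Gm]$. By Proposition \ref{versal}, $\Cc$ is therefore smooth over $[\Aa^1/\Gm]^N$. In particular the chains without breaks are dense in $\Cc$. They form a copy of $\VB'$.

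\begin{proposition}
\label{proper}
The morphism $(E_0,E_N^\natural):\Cc\to\VB'\times\VB'$ is representable and projective. On the chains without breaks it is the diagonal.
\end{proposition}

\begin{proof}
The second assertion is clear. Given a monotone chain over $T$, let $V_j$ and $V'$ be the direct images on $T$ of $E_j(m)$ and $E_N^\natural(m)$. By the choice of $m$, they are bundles of rank $\ell$ which commute with base change, and we obtain bf-morphisms
$$V_0^\vee\to V_1^\vee\to\dots\to V_N^\vee$$
of ranks $\ell-1,\dots,1$. Append the bf-morphism of rank zero from $V_N^\vee$ to $V'^\vee=\Delta(E_N)\otimes V_N^\vee$ with $L=\Delta(E_N)$, $t=0$, $u=0$ and $v=\mathrm{id}$. The dual of ($2'$) is the condition imposed on a chain of a generalized isomorphism. Taking the first chain to consist of identities, we get a generalized isomorphism from $V_0^\vee$ to $V'^\vee$. This defines a morphism $\iota$ from $\Cc$ to a $\KGl_\ell$-fibration over $\VB'\times\VB'$.

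From $E_0$, $E_N^\natural$ and the generalized isomorphism one recovers the $(L_j,t_j)$, the $V_j$ and $E_N$. By condition (2) one then recovers $E_j$ as the image of $V_j\otimes\Oo(-m)$ in $E_0\oplus(L_{j+1}\otimes\dots\otimes L_N\otimes E_N)$, and with it $u_j$ and $v_j$. So $\iota$ is a monomorphism of finite type. If it is universally closed, it is a closed immersion and we are done.

It suffices to check the valuative criterion when the generic point is a chain without breaks, since these are dense. Let $O$ be a discrete valuation ring with uniformizer $\pi$, and let $E,E'$ be objects of $\VB'$ over $O$ whose generic fibres are identified. For $a\in\mathbb Z$ put
$$E^a:=E\cap\pi^aE'.$$
This sheaf is reflexive on a regular surface, hence locally free. It equals $E$ for $a\ll0$ and $\pi^aE'$ for $a\gg0$, and we have $\pi E^{a-1}\subset E^a\subset E^{a-1}$. The quotients $A^a:=E^a/\pi E^{a-1}$ and $B^a:=\pi E^{a-1}/\pi E^a$ have projective dimension at most one, so they are vector bundles on the special fibre. Thus the inclusion $E^a\to E^{a-1}$ and multiplication by $\pi$ form a bf-morphism with $t=\pi$. These bf-morphisms satisfy ($2'$), because
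$$\pi E^{a-1}\cap E^{a+1}=\pi E\cap\pi^{a+1}E'=\pi E^a.$$

Hence $B^a$ injects into $B^{a+1}$, and $j(a):=h^0(B^a(m))=\chi(B^a(m))$ increases weakly from $0$ to $\ell$. If $j(a)=j(a+1)$, then $B^a\to B^{a+1}$ is an isomorphism by global generation. In that case $E^a/\pi E^a=B^a\oplus A^{a+1}$, and the composite of the two steps is again a bf-morphism, with image $A^a$ and kernel $B^{a+1}$ on the special fibre. For each $1\leq j\leq N$ compose all steps with $j(a)=j$, and insert an identity if there are none. In the steps with $j(a)=0$ we have $E^a=E^{a-1}$, and in those with $j(a)=\ell$ we have $E^a=\pi E^{a-1}$; we omit these. The result is a monotone chain with $E_0=E$ and $E_N=\pi^cE'$ for some $c$. So $E_N^\natural=E'$, as required.
\end{proof}

\section{Composition of generalized isomorphisms with bf-morphisms}
\label{section composition}

Let $V',V,W$ be three copies of $k^n$. We regard $\BF_r$ as the variety of bf-morphisms from $V'$ to $V$.

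\begin{proposition}
\label{Omega}
There is a log smooth variety $\Omega_r$ with an action of $\Gl(V')\times\Gl(V)\times\Gl(W)$, and there are equivariant morphisms of log schemes
$$\KGl(V,W)\times\BF_r\ \overset{\sigma}{\longleftarrow}\ \Omega_r\ \overset{\kappa}{\longrightarrow}\ \KGl(V',W)$$
with the following properties. The morphism $\sigma$ is projective and is an isomorphism over $t\neq0$. On this open set $\kappa(\Phi,u)=\Phi\circ u$. The morphism $\kappa$ is log smooth.
\end{proposition}

The proof follows Lemma \ref{fields}.

\begin{construction}
\label{constr}
Let $(L,t,u,v)$ be the universal bf-morphism. Let $Q\to\BF_r$ be the family of conics $\{(x,y)\in\Aa^1\times L\ |\ xy=t\}$. It is smooth over $k$, and $xy=0$ has simple normal crossings. The group $\Gm$ acts on it by $(x,y)\mapsto(sx,s^{-1}y)$, with quotient $\BF_r$. Over $Q$ let $\widetilde V$ be the image of
$$\begin{pmatrix}u&x\\ y&v\end{pmatrix}:V'\oplus V\longrightarrow V\oplus(L\otimes V').$$
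Let $\Gm$ act on the target by $\diag(1,s^{-1})$. In the normal form, $\widetilde V$ has a basis of $r$ vectors of the shape $(1,y)$ and $n-r$ vectors of the shape $(x,1)$. So it is an invariant subbundle of rank $n$, and $\Gm$ acts on this basis with weights $0$ and $-1$. The projection $\widetilde V\to V$ is an equivariant isomorphism where $x\neq0$. The first column $V'\to\widetilde V$ is one where $y\neq0$. Their composite is $u$.

Let $Z:=\KGl(\widetilde V,W)$. Its boundary is the union of the boundary in the fibres and the divisor $xy=0$. Locally on $\BF_r$ we have $Z=\KGl_n\times Q$. By (K2), every stabilizer in $\Gm$ is trivial or the whole group, and the weights at fixed points lie in $\{0,\pm1\}$.

We apply section \ref{section flips} to $Z\to Q$, with an ample bundle induced by a $(\Gl_n\times\Gl_n)$-linearized one on $\KGl_n$, and with $\Lambda$ a non-trivial character of $\Gm$. By Lemmas \ref{extreme} and \ref{wall} we obtain open sets
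$$\{x\neq0\}=Z^0,\ Z^1,\ \dots,\ Z^b=\{y\neq0\},$$
whose quotients $Z_j:=Z^j/\Gm$ are projective over $\BF_r$ and are related by standard flips. We have
$$Z_0=\KGl(V,W)\times\BF_r,\qquad Z_b=\KGl(V',W)\times\BF_r.$$
Over $t\neq0$ all flips are isomorphisms, and their composite is $(\Phi,u)\mapsto(\Phi\circ u,u)$.

Let $\widetilde Z_j$ be the common blowing up of $Z_{j-1}$ and $Z_j$ from Lemma \ref{standard}. On each of these varieties we take as boundary the complement of the common open set $\Gl_n\times\Gl_n$. The coordinates below show that it has simple normal crossings. We define
$$\Omega_r:=\widetilde Z_1\times_{Z_1}\widetilde Z_2\times_{Z_2}\dots\times_{Z_{b-1}}\widetilde Z_b,$$
the fibre product being one of log schemes.
\end{construction}

Let $I_j:=Z^{j-1}\times_{Z_{j-1}}\widetilde Z_j\times_{Z_j}Z^j$. It is a $\Gm^2$-torsor over $\widetilde Z_j$, and has two projections $z,z'$ to $Z$. At a fixed point of $Z$ choose homogeneous \'etale coordinates $(v^-,v^0,v^+)$ which include equations of the boundary components. In the resulting model of the flip, $Z^{j-1}=\{v^+\neq0\}$ and $Z^j=\{v^-\neq0\}$. The variety $I_j$ then has \'etale coordinates $(w^-,w^0,w^+,\tau)$, with $w^-\neq0\neq w^+$, such that
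\begin{equation}
\label{coordinates}
z=(\tau w^-,w^0,w^+),\qquad z'=(w^-,w^0,\tau w^+).
\end{equation}
Its boundary is defined by $\tau$ and by those $w$ for which the corresponding $v$ is a boundary equation. On the interior, $\tau$ is characterized by $z'=\tau\cdot z$. So it is a regular function on all of $I_j$, and it is invertible away from the exceptional divisor.

\begin{lemma}
\label{fields}
Let $\xi$ be a logarithmic vector field on the part of $Z$ over an open subset of $\BF_r$. Suppose that $\xi$ has weight $e$, that is, $s_*\xi=s^e\xi$ for $s\in\Gm$. Then over this open subset there is a logarithmic vector field on $I_j$ whose images under $dz$ and $dz'$ are
$$\xi\ \text{ and }\ \tau^e\xi\quad\text{if } e\geq0,\qquad\qquad \tau^{-e}\xi\ \text{ and }\ \xi\quad\text{if } e\leq0.$$
\end{lemma}

\begin{proof}
Where $\tau\neq0$, the pair $(z,\tau)$ embeds $I_j$ as an open subset of $Z\times\Gm$. Let $\eta$ be the field $(\xi,0)$ there. Then $dz(\eta)=\xi$ and $dz'(\eta)=\tau^e\xi$. By \eqref{coordinates} we have $\eta\tau=0$ and
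$$\eta w^+=(\xi v^+)\circ z,\qquad \eta w^0=(\xi v^0)\circ z,\qquad \eta w^-=\tau^e\cdot(\xi v^-)\circ z'.$$
If $v$ is a boundary equation, then $v$ divides $\xi v$. Hence $\eta$ is regular and logarithmic if $e\geq0$, and $\tau^{-e}\eta$ is so if $e\leq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Omega}]
Let $\sigma$ be the projection to $Z_0$, and let $\kappa$ be induced by the projection to $Z_b$. Construction \ref{constr} is equivariant, and it gives all assertions except those on log smoothness.

The log scheme $I_1\times_{Z^1}\dots\times_{Z^{b-1}}I_b$ is a $\Gm^{b+1}$-torsor over $\Omega_r$. Take a point of it, and let $z_1,\dots,z_{b-1}\in Z$ be the intermediate points. By (L2) it suffices to prove that the difference map of logarithmic tangent spaces
$$\bigoplus_{j=1}^b T^{\log}I_j\longrightarrow\bigoplus_{j=1}^{b-1}T^{\log}_{z_j}Z$$
is surjective. All $z_j$ lie over the same point of $\BF_r$. Over a small affine neighbourhood of that point, $Z$ is the product of $\KGl_n$ and an affine variety. By (K2) its logarithmic tangent bundle is generated by global sections, and hence by homogeneous ones.

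Let $\xi$ be such a section, of weight $e$. If $e\geq0$, Lemma \ref{fields} for $I_{j+1}$ shows that the image contains $\xi(z_j)$ minus a multiple of $\xi(z_{j+1})$. The second term is absent for $j=b-1$. By descending induction the image contains every $\xi(z_j)$. If $e\leq0$, we use $I_j$ and ascending induction. Thus $\Omega_r$ is log smooth.

The Lie algebra of $\Gl(V')\times\Gl(W)$ acts on $\Omega_r$ by logarithmic vector fields. By (K2) their images under $\kappa$ generate the logarithmic tangent bundle of $\KGl(V',W)$. So $\kappa$ is log smooth by (L1).
\end{proof}

Exchanging the two chains of a generalized isomorphism extends the inversion of $\Gl_n$ to $\KGl_n$. Therefore Proposition \ref{Omega} holds also for the map $(\Phi,u)\mapsto u^{-1}\circ\Phi$, where now $\Phi\in\KGl(W,V)$.

\section{Gieseker's diagram}
\label{section roof}

\begin{theorem}
\label{roof}
There is a smooth projective variety $S$ containing $S_I\cap S_{II}$ as a dense open subset, such that the inclusions of this subset extend to morphisms $S\to S_I$ and $S\to S_{II}$. Each is the blowing up of a closed subscheme and is an isomorphism over $S_I\cap S_{II}$. The complement of $U^o$ in $S$ is a divisor with simple normal crossings.
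\end{theorem}

\begin{proof}
Let $\Wc_0$ be the stack of monotone chains together with generalized isomorphisms $\Phi_\nu$ from $E_0[p_\nu]$ to $E_0[q_\nu]$. Its boundary consists of the divisors $t_j=0$ and the boundary of $\KGl_n^\delta$. Let $W_0\to\Wc_0$ be the torsor of bases of all the $E_j[x]$ with $x\in\Sigma$, and of $H^0(E_0(m))$ and $H^0(E_N^\natural(m))$. Its group $J$ is a product of general linear groups. By Proposition \ref{proper}, $W_0$ is a scheme.

Restriction to $\Sigma$ gives a morphism
$$e_0:W_0\longrightarrow\KGl_n^\delta\times\prod_{j=1}^N\ \prod_{x\in\Sigma}\BF_{r_j}.$$
We claim that it is log smooth. By Proposition \ref{versal} it becomes smooth and strict if each product over $x\in\Sigma$ is replaced by the fibre product over $[\Aa^1/\Gm]$. This fibre product is locally defined by equations $t^{(x)}=c_xt^{(p_1)}$ for $x\neq p_1$, with new invertible variables $c_x$. So it is log \'etale over the ordinary product, which proves the claim.

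We now move the $\Phi_\nu$ along the chain. Enumerate the pairs $(j,x)$ so that $j$ increases weakly. We construct inductively log schemes $W_i$ with a $J$-action, projective over $W_0$, with two properties.
\begin{enumerate}
\item
$W_i$ carries generalized isomorphisms from $E_a[p_\nu]$ to $E_{a'}[q_\nu]$, where $a$ and $a'$ are the numbers of pairs with $x=p_\nu$ and with $x=q_\nu$ among the first $i$ pairs.
\item
These, together with the bf-morphisms belonging to the remaining pairs, define a log smooth morphism $e_i$ from $W_i$ to the product of $\KGl_n^\delta$ with the remaining factors $\BF_{r_j}$.
\end{enumerate}
Let $(j,x)$ be the next pair, with $x\in\{p_\nu,q_\nu\}$. Put
$$W_{i+1}:=W_i\times_{\KGl_n\times\BF_{r_j}}\Omega_{r_j},$$
using the $\nu$-th factor $\KGl_n$ and the factor belonging to $(j,x)$. For $x=q_\nu$ we use the variant at the end of section \ref{section composition}. By base change, $W_{i+1}$ is log smooth over the product of $\Omega_{r_j}$ with the other factors. Composing with $\kappa$ gives $e_{i+1}$, which is log smooth by Proposition \ref{Omega}.

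Let $\Wc$ be the quotient by $J$ of the last $W_i$. It is log smooth. It is projective over $\Wc_0$, since a power of an ample bundle on the normal variety $\Omega_r$ can be linearized. By Proposition \ref{proper} it is therefore projective over $\VB'\times\VB'$. Besides the $\Phi_\nu$, it carries generalized isomorphisms $\Phi'_\nu$ from $E_N^\natural[p_\nu]$ to $E_N^\natural[q_\nu]$. We obtain a representable projective morphism
$$\bigl((E_0,\Phi),(E_N^\natural,\Phi')\bigr):\Wc\longrightarrow\Kc'\times\Kc',\qquad \Kc':=\Kc\times_{\VB}\VB'.$$
Over the chains without breaks, $\Wc$ equals $\Wc_0$ and this morphism is the diagonal of $\Kc'$.

Let $S'\subset\Wc$ be the preimage of $S_I\times S_{II}$. It is a log smooth projective scheme. Its open subset without breaks is $S_I\cap S_{II}$, and its interior is $U^o$. By (L3) the interior is dense, so $S'$ is a normal variety. Each of the two projections is separated and has, over $S_I\cap S_{II}$, a section with dense image. Hence it is an isomorphism over that set.

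Let $S\to S'$ be a resolution as in (L3). It does not change the smooth open subset $S_I\cap S_{II}$, and $S\setminus U^o$ has simple normal crossings. The morphisms $S\to S_I$ and $S\to S_{II}$ are birational morphisms of projective varieties, and are therefore blowing ups of closed subschemes (\cite{Hartshorne}, II.7.17).
\end{proof}

\end{document}
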